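# Optimal-Budget Private Prediction Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frongillo and Waggoner proposed a differentially private prediction market whose subsidy does not grow with the number of traders. How large the subsidy must be has remained unknown. For $d$ securities, privacy $\epsilon$, precision $\alpha$, failure probability $\gamma$, and a base cost function with worst-case loss $B_1$, we give a market with budget
$$O\Big(\frac{B_1}{\alpha\epsilon}\Big(dL^{3/2}+\sqrt d\,L^2+\ln\frac1\gamma\Big)\Big),\qquad L=\ln\Big(2+\frac{B_1}{\alpha^2}\Big).$$
Every term is necessary. We prove a matching lower bound for $d$ separately priced binary events, allowing arbitrary cost functions, liquidity schedules and noise. For unrestricted pricing rules, the lower bound holds up to the powers of $L$. For the logarithmic market scoring rule, we also reduce the dependence on the number of outcomes from linear to polylogarithmic.

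## 1 Introduction

A prediction market pays people for information by letting them trade securities tied to a future event. Its prices serve as a public forecast, but they also reveal the trades that moved them. Waggoner et al. [16] showed how to hide individual trades, in the sense of differential privacy, by publishing a noisy market state. Cummings et al. [9] showed that traders can profit from such noise without limit.

Frongillo and Waggoner [11] responded with two ideas. A small transaction fee can pay for the noise, and surplus fees can pay for the growing liquidity that privacy requires. The resulting budget bound does not depend on the number of participants, and to our knowledge it has not been improved. Later work treats privacy in other trading models [8, 14] and adaptive liquidity without privacy [15].

Recently, Bairaktari et al. [3] and Harrison and Leeman [13] determined the optimal error of a private running count. This does not determine the budget of a market. A market has many securities and no fixed horizon, and it must be accurate only in its prices, which are nonlinear in the counts and chosen by the designer.

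In this paper, we find the optimal form of the budget bound. We first give a cheaper market. It releases trades in batches, uses noise whose largest excursion has a light tail, and adds liquidity gradually. Compared with [11], the factor $\ln^2(1/\epsilon)$ disappears, $d\ln^2(1/\gamma)$ becomes $\ln(1/\gamma)$, and $dL^2$ shrinks by a factor of order $\min(\sqrt d,\sqrt L)$.

We then show that this bound cannot be improved. A small budget forces prices to respond to trades, and responsive prices can be made to act as a private counter for vectors. Extending the method of [13], we prove the required lower bound on the $\ell_1$ error of such a counter.

## 2 Setting

There are $d$ securities, with payoff vector $\phi(z)\in\mathbb R^d$ on outcome $z$. Participant $t=1,2,\dots$ buys a bundle $x^t\in\mathbb R^d$ with $\|x^t\|_1\le1$ and eventually receives $x^t\cdot\phi(z)$. The market state is $q^t=x^1+\dots+x^t$. We write $e_i$ for one share of security $i$. All implied constants are absolute.

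**Cost functions and sensitivity.** As in [11], we are given a differentiable convex function $C_1$ with $C_1(0)=0$ such that, for all $q,q',z$,
$$\|\nabla C_1(q)-\nabla C_1(q')\|_1\le\|q-q'\|_1,\qquad q\cdot\phi(z)-C_1(q)\le B_1 .$$
The cost function with price sensitivity $\lambda$ is $C_\lambda(q)=C_1(\lambda q)/\lambda$. In state $q$ it charges $C_\lambda(q+x)-C_\lambda(q)$ for the bundle $x$. Its prices are $\nabla C_1(\lambda q)$, and starting from state $0$ it loses at most $B_1/\lambda$ [1].

Our running example is the logarithmic market scoring rule (LMSR) on each of $d$ binary events. Here $\phi(z)=z\in\{0,1\}^d$ and
$$C_1(q)=\frac14\sum_{i=1}^d\ln\frac{1+e^{4q_i}}2,\qquad B_1=\frac{d\ln2}4. \tag{1}$$

### 2.1 Prior work

The market of [11] adds binary-tree noise [7, 10] to $q^t$ and charges a fee of $\alpha$ per trade. It runs in stages of quadrupling length. Each stage opens at the closing prices of the previous one, with at most half its sensitivity. The stated guarantee is the following.

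**Theorem 1 ([11]).** *The staged market has $\epsilon$-differential privacy, $(\alpha,\gamma)$-precision, $2\alpha$-incentive to trade, and budget*
$$B_1\frac{72\sqrt2\,d}{\alpha\epsilon}\Big(\ln\frac{4608\sqrt2\,B_1d^2}{\gamma\alpha^2\epsilon}\Big)^2 .$$

The rule for opening a new stage causes a difficulty for some cost functions, which we explain at the end of Section 3.

### 2.2 Model and desiderata

After $t$ trades, a mechanism publishes prices $\hat p^t$ and a charge for each possible next trade. It does not know how many participants will come. It has associated *true prices* $p^t$, which are a deterministic function of $x^1,\dots,x^t$.

**Definition 1 (Privacy).** A mechanism is *$\epsilon$-differentially private* if changing one trade multiplies the probability of any event about its publications by at most $e^\epsilon$.

**Definition 2 (Precision).** It is *$(\alpha,\gamma)$-precise* if, for each trade sequence, with probability at least $1-\gamma$, $\|\hat p^t-p^t\|_1\le\alpha$ for all $t$.

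**Definition 3 (Spread).** It has *spread $\beta$* if participant $t+1$ can buy any $x$ with $\|x\|_1\le1$ for at most $\hat p^t\cdot x+\beta$, fees included.

**Definition 4 (Budget).** It has *budget $B$* if, for every number of participants, every adaptive trading strategy and every outcome, the expected payouts minus charges are at most $B$.

Spread $\beta$ implies the $\beta$-incentive property of [11]: a trader whose belief differs from $\hat p^t$ by more than $\beta$ in coordinate $i$ expects to profit from one of $\pm e_i$. The proof in [11] in fact establishes spread $2\alpha$. We use spread because it fixes the size of the stakes. Otherwise any budget could be reduced by shrinking all trades and payments.

## 3 Smaller Budget via Batching and Tilted Noise

Three observations lead to the mechanism. First, the published state is already off by about $(d+\ln(1/\gamma))/\epsilon$ shares, so delaying that many trades does little harm. Batching is a standard device for counters (see [13]), and here it makes the relevant tree height independent of $\epsilon$ and $\gamma$. Second, half of the privacy allowance can be spent on penalizing the largest noise value directly. Third, liquidity can grow by rescaling the cost function while keeping the share vector, as in volume-based market makers [2]. The use of fees to fund both noise and growth comes from [11].

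### 3.1 Mechanism and result

Define
$$G(h)=dh^{3/2}+\sqrt d\,h^2,\qquad m=\Big\lceil\frac{d+\ln(1/\gamma)}\epsilon\Big\rceil,\qquad \ell_t=\log_2\Big(2+\frac tm\Big),$$
$$E_t=\frac{100}\epsilon\Big(G(\ell_t)+\ln\frac1\gamma\Big),\qquad \lambda_t=\frac\alpha{2E_t}.$$
For $t=0,1,\dots$, the market proceeds as follows.

1. It publishes a noisy state $\hat q^t$ and prices $\hat p^t=\nabla C_1(\lambda_t\hat q^t)$. The true prices are $p^t=\nabla C_1(\lambda_tq^t)$.
2. Participant $t+1$ chooses $x^{t+1}$ and privately pays $\alpha+C_{\lambda_t}(\hat q^t+x^{t+1})-C_{\lambda_t}(\hat q^t)$.

**Noise.** Trades are grouped into batches of $m$. Batches are grouped into stages $k=0,1,\dots$, where stage $k$ has height $h_k=2^k$ and contains $2^{h_k}-1$ batches.

A stage of height $h$ has a vector $\zeta_I\in\mathbb R^d$ for each dyadic interval $I=\{r2^s+1,\dots,(r+1)2^s\}$ inside $\{1,\dots,2^h-1\}$. The binary expansion of $j$ partitions $\{1,\dots,j\}$ into at most $h$ such intervals. Let $\xi_j$ be the sum of their vectors, and let $W=\max_j\|\xi_j\|_1$. We draw $\zeta$, independently of the trades and of other stages, with density proportional to
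$$\exp\Big(-\frac\epsilon{4h}\sum_I\|\zeta_I\|_1-\frac\epsilon4W\Big). \tag{2}$$
Without the last term, this is the usual Laplace tree. With it, it is a $K$-norm distribution in the sense of Hardt and Talwar [12].

After its $j$th batch, a stage outputs $\xi_j$ plus the sum of its trades so far. The state $\hat q^t$ is the sum of the latest outputs of all stages, and is $0$ before the first output.

**Theorem 2.** *Let $\alpha>0$, $\gamma\in(0,1)$ and $\epsilon\in(0,1]$. This market is $\epsilon$-differentially private and $(\alpha,\gamma)$-precise, has spread $2\alpha$, and has budget*
$$B=O\Big(\frac{B_1}{\alpha\epsilon}\Big(dL^{3/2}+\sqrt d\,L^2+\ln\frac1\gamma\Big)\Big),\qquad L=\ln\Big(2+\frac{B_1}{\alpha^2}\Big).$$
*Moreover, on one event of probability at least $1-\gamma$, prices are within $\alpha$ and the realized loss is at most $B$ for all trade sequences, closing times and outcomes.*

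The market also stays more responsive. Its sensitivity decays like $1/\log^2t$, against $1/(\sqrt t\log^2t)$ in [11].

### 3.2 Proof: privacy, precision, incentives, budget

The properties of the noise are proved in Appendix A.

**Lemma 1.** *The sequence $(\hat q^t)$ is $\epsilon$-differentially private. There are random variables $\Delta_t$, depending only on the noise, such that $\|\hat q^t-q^t\|_1\le\Delta_t$ always, $\mathbb E\Delta_t\le E_t$, and $\Pr[\Delta_t\le E_t\text{ for all }t]\ge1-\gamma$.*

*Proof of Theorem 2.* Privacy follows from Lemma 1. So does precision, since $\|\hat p^t-p^t\|_1\le\lambda_t\Delta_t$. The charge for $x$ is at most $\hat p^t\cdot x+\alpha+\lambda_t/2$, which gives the spread.

For the budget, first charge each trade at the true state. As $C_1$ is convex and $C_1(0)=0$, the value $C_\lambda(q)$ is nondecreasing in $\lambda$. Since $\lambda_t$ decreases,
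$$\sum_{t<T}\big[C_{\lambda_t}(q^{t+1})-C_{\lambda_t}(q^t)\big]\ge\sum_{t<T}\big[C_{\lambda_{t+1}}(q^{t+1})-C_{\lambda_t}(q^t)\big]=C_{\lambda_T}(q^T)\ge q^T\!\cdot\phi(z)-\frac{B_1}{\lambda_T}.$$
Using $\hat q^t$ in place of $q^t$ changes the charge for $x$ by
$$\int_0^1\big(\nabla C_{\lambda_t}(\hat q^t+ux)-\nabla C_{\lambda_t}(q^t+ux)\big)\cdot x\,du,$$
which is at most $\lambda_t\Delta_t$ in absolute value. Whatever the traders do, the loss after $T$ trades is therefore at most $B_1/\lambda_T+\sum_{t<T}(\lambda_t\Delta_t-\alpha)$. Both in expectation and on the event of Lemma 1, this is at most
$$\frac{2B_1E_T}\alpha-\frac{\alpha T}2. \tag{3}$$
Now $E_T\le200m\ell_T^2$, so (3) is positive only if $2^{\ell_T}<2+800(B_1/\alpha^2)\ell_T^2$. This forces $\ell_T=O(L)$, and then the first term of (3) has the claimed size. ∎

**Why we keep shares rather than prices.** The analysis in [11] applies the loss bound $B_1/\lambda$ to every stage, but that bound assumes the initial state is $0$. For (1) with $d=1$, the distinction matters.

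Suppose all trades are zero until a late stage, of length $T$. Everyone in that stage sells a share, and the next $2T$ participants each buy one. The new sensitivity $\lambda$ is at most half the old one, so the noiseless price never exceeds $1/2$. Apart from fees, the buyers then pay at most $B_1/\lambda=o(T)$ in total. If the event occurs, the designer pays out on $T$ net shares. Fees and noise alter the expected loss by $O((\alpha+\gamma)T)$, so the loss is unbounded for small $\alpha$ and $\gamma$. Theorem 2 avoids this problem for every $C_1$.

## 4 A Matching Lower Bound

In this section, $\phi(z)=z\in\{0,1\}^d$ and all prices lie in $[0,1]^d$. Call the true prices *separable* if $p^t_i=F_{t,i}(q^t_i)$ for some nondecreasing functions $F_{t,i}$. This permits a different convex cost function for every security at every time. The noise may be correlated across securities and may depend on the trades. The charges are constrained only by the spread.

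**Theorem 3.** *Let $\alpha,\beta\le1/100$, $\gamma\le1/10$ and $\epsilon\le1$. Suppose a mechanism is $\epsilon$-differentially private and $(\alpha,\gamma)$-precise, with spread $\beta$ and budget $B$.*

*(a) For arbitrary true prices,*
$$B=\Omega\Big(\frac d{\alpha\epsilon}\Big(d+\ln\frac1\gamma\Big)\Big).$$

*(b) For separable true prices,*
$$B=\Omega\Big(\frac d{\alpha\epsilon}\Big(d\ln^{3/2}\frac d\alpha+\sqrt d\,\ln^2\frac d\alpha+\ln\frac1\gamma\Big)\Big).$$

The cost function (1) has separable prices $\nabla C_1(\lambda_tq^t)$ under any schedule $(\lambda_t)$. It has $B_1=\Theta(d)$ and $L=\Theta(\ln(d/\alpha))$. Thus for $\alpha\le1/200$, Theorem 2 is tight in $d,\alpha,\gamma$ and $\epsilon$ simultaneously. Rescaling the payoffs gives tightness for every $B_1\ge10^4d\alpha^2$.

In particular, the optimal budget of a private cost-function market on one binary event is
$$\Theta\Big(\frac{\ln^2(1/\alpha)+\ln(1/\gamma)}{\alpha\epsilon}\Big).$$
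Widening the spread from $2\alpha$ to $1/100$ does not change this order.

**Proof idea.** To keep its loss below $B$, the market must move most prices by a constant within $O(B)$ trades. A typical price therefore has slope at least of order $d/B$ per share. Privacy and precision allow a slope of only $O(\alpha\epsilon/(d+\ln(1/\gamma)))$, which gives (a).

For (b), we feed private bits into the market as trades. Between them we add random public trades, so that averaged prices become nearly linear in the private counts. The market is then a counter with error $O(\alpha B/d)$ on $(d/\alpha)^{\Omega(1)}$ steps. We show that any such counter has error $\Omega(G(\ln(d/\alpha))/\epsilon)$. Appendices B–D give the proofs.

**Scope of this result.** For true prices that couple the securities or depend on the order of trades, we prove only (a). The remaining gap there is a factor of $O(\ln^2(d/\alpha))$.

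## 5 Markets with Many Outcomes

Theorem 3 rules out a better general bound, but a particular cost function can be much cheaper. The standard example is the LMSR on $d$ mutually exclusive outcomes, with $C_1(q)=\ln\big(\frac1d\sum_ie^{q_i}\big)$ and $B_1=\ln d$. The bound of Theorem 1 is at least linear in $d$.

**Theorem 4.** *For this cost function, the guarantees of Theorem 2 can be achieved with budget*
$$O\Big(\frac{\ln d}{\alpha\epsilon}\Big(\ln^2\Big(2+\frac{\ln d}{\alpha^2}\Big)+\ln\frac d\gamma\Big)\Big).$$

*Proof.* With $p=\nabla C_1(q)$, we have $\|\nabla^2C_1(q)v\|_1=\sum_ip_i|v_i-p\cdot v|\le\|v\|_\infty$. So the proof of Theorem 2 needs Lemma 1 only for the $\ell_\infty$ error.

Define $G,m,E_t$ with $1$ in place of $d$ and $\gamma/d$ in place of $\gamma$. Give each coordinate an independent copy of the one-dimensional noise. By Lemma 2 in Appendix A, changing a trade by $v$ multiplies probabilities by at most $\prod_ie^{\epsilon|v_i|/2}\le e^\epsilon$.

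The probability bound in Lemma 1 follows from a union bound over coordinates. For the expectation, (4) and Jensen's inequality bound the expected maximum of $d$ copies of $V_k$ by $\frac4\epsilon(5G(h_k)+\ln d)$, which suffices. The rest of the proof is unchanged. ∎

## 6 Summary and Future Directions

We gave a private prediction market with a smaller budget and slower growth of liquidity, and showed that its budget bound is optimal up to a constant factor.

Several questions remain. We do not know whether nonseparable pricing can save any of the logarithms in Theorem 3(b). It would also be useful to characterize the optimal budget for each individual cost function. Finally, we have not optimized constants or running time. The density (2) can be sampled exactly by rejection from Laplace noise, but a practical market would need a faster sampler.

## A Tilted Noise

**Lemma 2.** *In a stage of height $h$, changing one trade by $v$ multiplies output probabilities by at most $e^{\epsilon\|v\|_1/2}$. Also, $\mathbb E\,e^{\epsilon W/4}\le e^{3G(h)}$.*

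*Proof.* Adding $v$ to a trade in batch $j$ has the same effect on the outputs as adding $v$ to $\zeta_I$ for every $I\ni j$. There are at most $h$ such intervals, and each $\xi_{j'}$ moves by $v$ or not at all. So this translation changes the exponent in (2) by at most $\epsilon\|v\|_1/2$.

Let $\mathbb E_0$ denote expectation when all coordinates of $\zeta$ are independent Laplace variables of scale $b=4h/\epsilon$. By (2) and Jensen's inequality,
$$\mathbb E\,e^{\epsilon W/4}=\frac1{\mathbb E_0\,e^{-\epsilon W/4}}\le e^{\epsilon\,\mathbb E_0W/4}.$$
Under $\mathbb E_0$, each coordinate $y$ of $\xi_j$ is a sum of at most $h$ independent Laplace variables. For $0<\theta\le1/\sqrt2$, this gives $\mathbb E_0e^{\theta|y|/b}\le2(1-\theta^2)^{-h}\le2e^{2\theta^2h}$. Hence
$$\mathbb E_0W\le\frac b\theta\ln\Big(2^h\big(2e^{2\theta^2h}\big)^d\Big)\le\frac b\theta\big(h+d+2\theta^2hd\big).$$
Taking $\theta^2=(h+d)/(4hd)$ yields $\frac\epsilon4\mathbb E_0W\le3h\sqrt{hd(h+d)}\le3G(h)$. ∎

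*Proof of Lemma 1.* A trade belongs to one stage and can change by at most $2$ in norm, so Lemma 2 gives privacy.

Let $V_k$ be the sum of the values of $W$ in stages $0,\dots,k$. Since $G(2h)\ge2^{3/2}G(h)$, independence gives
$$\mathbb E\,e^{\epsilon V_k/4}\le\exp\Big(3\sum_{k'\le k}G(h_{k'})\Big)\le e^{5G(h_k)}. \tag{4}$$
Put $A_k=\frac4\epsilon(6G(h_k)+\ln(1/\gamma))$. Then $\mathbb EV_k\le A_k$ and $\Pr[V_k>A_k]\le\gamma e^{-G(h_k)}\le\gamma e^{-4^k}$. These probabilities sum to less than $\gamma$.

For $t<m$, take $\Delta_t=m-1$. Otherwise let $k$ be the stage containing batch $\lfloor t/m\rfloor$, and take $\Delta_t=m-1+V_k$. This accounts for the unreleased trades and the noise.

If $k\ge1$, then $\lfloor t/m\rfloor\ge2^{h_{k-1}}$. So in all cases $h_k\le2\ell_t$ and $G(h_k)\le4G(\ell_t)$. As $d\le G(\ell_t)$,
$$m-1+A_k\le\frac{97G(\ell_t)+5\ln(1/\gamma)}\epsilon\le E_t.\qquad∎$$

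## B Lower Bound for Arbitrary True Prices

Assume the hypotheses of Theorem 3. For a fixed trade sequence, precision gives $|\mathbb E\hat p^t_i-p^t_i|\le\alpha+\gamma\le0.11$. The spread and budget then imply, for every $z$,
$$\sum_{t=1}^Tx^t\cdot(z-p^{t-1})\le B+0.01\,T+0.11\sum_{t=1}^T\|x^t\|_1. \tag{5}$$

Next fix a time $t$. For a sequence $x$ of $t$ trades, let $\mathcal G_x$ be the event $\|\hat p^t-p^t(x)\|_1\le\alpha$. Set
$$r_i(x)=\mathbb E_x\big[\,|\hat p^t_i-p^t_i(x)|\,\mathbf 1_{\mathcal G_x}\big],$$
where the subscript indicates the input. Note that $\sum_ir_i(x)\le\alpha$. Let $\kappa=\lfloor1/\epsilon\rfloor$ and $\kappa'=\lfloor\ln(1/(2\gamma))/\epsilon\rfloor\ge\kappa$.

**Lemma 3 (Stability).** *If $x$ and $x'$ differ in at most $\kappa'$ trades, then $\|p^t(x)-p^t(x')\|_1\le2\alpha$. If they differ in at most $\kappa$ trades, then also*
$$|p^t_i(x)-p^t_i(x')|\le5\big(r_i(x)+r_i(x')\big).$$

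*Proof.* If they differ in $j$ trades, privacy gives $\Pr_x[\mathcal G_x\cap\mathcal G_{x'}]\ge1-\gamma-e^{\epsilon j}\gamma$. This is positive for $j\le\kappa'$, proving the first claim. For $j\le\kappa$ it is at least $0.6$. Integrating the triangle inequality over this event, and using privacy again, gives $0.6\,|p^t_i(x)-p^t_i(x')|\le r_i(x)+e\,r_i(x')$. ∎

*Proof of Theorem 3(a).* We use trades with random biases, as in fingerprinting arguments [5]. Draw $\theta\in[0,1]^d$, indices $I_s\in\{1,\dots,d\}$ and numbers $U_s\in[0,1]$, all uniformly and independently. Trade $s$ is $e_{I_s}$ if $U_s\le\theta_{I_s}$, and $-e_{I_s}$ otherwise. Let $z_i=\mathbf 1[\theta_i>1/2]$, so that $\mathbb E[x^s\cdot z]=1/4$.

Average (5) with $T=\lfloor100B\rfloor+1$. For some $t\le100B$,
$$0.12\le\mathbb E[x^{t+1}\cdot p^t]=\frac1d\sum_i\mathbb E[(2\theta_i-1)p^t_i]\le\frac1{4d}\sum_i\mathbb E\,\mathrm{osc}_i .$$
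Here $\mathrm{osc}_i$ is the maximum minus the minimum of $p_i^t$ as $\theta_i$ alone varies.

Condition on $I_1,\dots,I_t$ and on the relative order of the $U_s$, $s\le t$, within each security. Choose these data so that $\sum_i\mathbb E\,\mathrm{osc}_i\ge0.48d$ still holds. Suppose security $i$ is traded $n_i$ times and bought $a_i$ times. Then $a$ is uniform on $\prod_i\{0,\dots,n_i\}$ and determines the trade sequence $x(a)$. A unit change in $a_i$ changes one trade.

The first part of Lemma 3 gives $\mathrm{osc}_i\le2\alpha(n_i/\kappa'+1)$. Summing yields $0.46d\le2\alpha t/\kappa'$, so $B=\Omega(d\ln(1/\gamma)/(\alpha\epsilon))$.

For the other term, we claim that on each line in direction $i$,
$$\mathrm{osc}_i\le4\alpha+\frac{10}\kappa\sum_{a_i=0}^{n_i}r_i(x(a)).$$
This is clear if $n_i<\kappa$. Otherwise, take the residue class modulo $\kappa$ with the least sum of $r_i$. Moving from a point to the nearest member of the class changes the price by at most $2\alpha$. The second part of Lemma 3 bounds the steps within the class, and the claim follows.

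Thus $\mathbb E\,\mathrm{osc}_i\le4\alpha+10(n_i+1)\,\mathbb E r_i(x(a))/\kappa$. At most $d/4$ securities have $n_i>4t/d$, and for those we use $\mathrm{osc}_i\le1$. Summing,
$$0.48d\le0.25d+0.04d+\frac{10\alpha}\kappa\Big(\frac{4t}d+1\Big).$$
Since $10\alpha/\kappa\le0.1d$, we get $t=\Omega(d^2\kappa/\alpha)$, as required. ∎

## C Lower Bound for Counting Vectors

Let $n=16^h$. Draw $X\in\{0,1\}^{n\times d}$ uniformly, and put $S_{a,i}=\sum_{a'\le a}X_{a',i}$. Let $Y\in\mathbb R^{n\times d}$ be a randomized function of $X$ such that flipping one bit multiplies output probabilities by at most $e^{h/16}$.

**Lemma 4.** *Let $h$ exceed a sufficiently large absolute constant, and let $\sigma_{a,i}\in[0,h^3]$ be fixed weights with average at least $1$. Suppose that, with probability at least $1/2$,*
$$\max_a\sum_i|Y_{a,i}-\sigma_{a,i}S_{a,i}|\le E. \tag{6}$$
*Then $E=\Omega(d\sqrt h+\sqrt d\,h)$.*

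We use the framework of Harrison and Leeman [13], who locate a flipped bit by comparing alternate children in a four-ary tree and control the comparisons by a telescoping potential. Claim 1 below is a version of their argument. The additions here are the weights and two tests suited to $\ell_1$ error.

Write $\eta_{a,i}=Y_{a,i}/\sigma_{a,i}-S_{a,i}$. Only entries with positive weight will be used. A *test* consists of a column $i$, a set $Q$ of $4^h$ rows, and a matching rule. The rows of $Q$, in order, are the leaves of a complete four-ary tree, and we identify each node with its set of leaves. The rule decides whether siblings $v<v'$ *match*, using only the rows of $\eta$ in $v\cup v'$. For $s=\pm1$, we require:

1. Adding $s$ to column $i$ on both $v$ and $v'$ does not affect the decision.
2. Adding $s$ to column $i$ on $v'$ alone turns a match into a mismatch.

Let $J$ be a uniform leaf. At each of its $h$ proper ancestors, with children $v_1,\dots,v_4$, inspect the pair $(v_2,v_4)$ if $J\in v_1\cup v_3$, and $(v_1,v_3)$ otherwise. Let $N(J,\eta)$ count the mismatches.

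**Claim 1.** *For every test, $\Pr[N(J,\eta)\le h/4]\le e^{-h/16}$.*

*Proof.* Let $\eta^J$ be computed from the same $Y$, but with bit $(J,i)$ of $X$ flipped. Since $X$ is uniform, privacy gives
$$\Pr[N(J,\eta)\le h/4]\le e^{h/16}\Pr[N(J,\eta^J)\le h/4].$$
Fix $X$ and $Y$. The array $\eta^J$ is obtained from $\eta$ by adding a common sign to column $i$ from row $J$ onward.

Consider any internal node. If $(v_2,v_4)$ match under $\eta$, then every $J\in v_3$ sees a mismatch there under $\eta^J$. If they do not, every $J\in v_1$ does. In the same way, the pair $(v_1,v_3)$ forces a mismatch throughout $v_2$ or throughout $v_4$.

So $N(J,\eta^J)$ dominates a $\mathrm{Binomial}(h,1/2)$ variable. By Hoeffding's inequality, it is at most $h/4$ with probability at most $e^{-h/8}$. ∎

*Proof of Lemma 4.* Choose a test at random, independently of $X,Y$. Suppose $\mathbb E_{\mathrm{test},J}N\le h/8$ whenever (6) holds. Markov's inequality would give $\Pr[N\le h/4]\ge1/4$, contradicting Claim 1. Hence any upper bound on $\mathbb E_{\mathrm{test},J}N$ that follows from (6) must exceed $h/8$. We apply this twice.

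**The term $d\sqrt h$.** In each column $i$, sort the rows by weight and cut them into groups $Q$ of size $4^h$. Let $w_{i,Q}$ be the least weight in a group. It is at least every weight in the next lighter group, so
$$\sum_{i,Q}w_{i,Q}\ge d(4^h-h^3)\ge d\,4^h/2.$$
Choose $(i,Q)$ with probability proportional to $w_{i,Q}$. Let $\bar\eta$ be the average of $|\eta_{a,i}|$ over $a\in Q$. Then (6) gives $\mathbb E_{i,Q}\,\bar\eta\le2E/d$.

Let $\mu_v$ be the mean of column $i$ of $\eta$ on $v$. Declare a match when $|\mu_v-\mu_{v'}|<1/2$. This rule satisfies both requirements.

We bound $N$ by an argument in the spirit of Burkholder's weak-type square function inequality [6]. Let $H(u)=u^2$ for $|u|\le\sqrt h$, and $H(u)=2\sqrt h\,|u|-h$ otherwise. This function is convex, and $0\le H(u)\le2\sqrt h\,|u|$.

Suppose a node $v$ has $|\mu_v|\le\sqrt h/2$ and two mismatched children. Some child's mean is at least $1/4$ from $\mu_v$, and there $H$ exceeds its tangent at $\mu_v$ by at least $1/16$. So the average of $H$ over the four child means exceeds $H(\mu_v)$ by at least $1/64$. At every other node this excess is nonnegative. Telescoping shows that a random path contains at most $128\sqrt h\,\bar\eta$ such nodes in expectation.

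By Markov's inequality at each level, the path contains at most $2\sqrt h\,\bar\eta$ internal nodes with $|\mu_v|>\sqrt h/2$ in expectation. Thus $\mathbb E_{\mathrm{test},J}N\le260\sqrt h\,E/d$, and $E=\Omega(d\sqrt h)$.

**The term $\sqrt d\,h$.** We may assume $d\le h/2$, since otherwise the first bound suffices. At least $n/(2h^3)$ rows have total weight at least $d/2$. Each dominates, coordinatewise, a vector $w$ of nonnegative multiples of $1/4$ with sum $d/4$. There are at most $4^d\le2^h$ such vectors. So for large $h$, some set $Q$ of $4^h$ rows shares the same $w$.

Put $K=\|w\|_2\ge\sqrt d/4$, and choose column $i$ with probability $w_i^2/K^2$. For uniform $\omega\in\{-1,1\}^d$, define
$$M_v(\omega)=\max_{a\in v}\sum_{j:\,w_j>0}\omega_jw_j\eta_{a,j},\qquad D(\omega)=M_{v'}(\omega)-M_v(\omega).$$
Under (6), $|M_v|\le E$. Let $\psi$ truncate its argument to $[-2K,2K]$. Declare a match when
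$$\Pr_\omega[|D|>K]\le\tfrac12\qquad\text{and}\qquad\big|\mathbb E_\omega[\omega_i\psi(D)]\big|<\tfrac14w_i .$$
This is a truncated analogue of comparing Steiner points, which are used for nested convex sets in [4].

A common shift leaves $D$ unchanged. A shift on $v'$ alone adds $sw_i$ to $\omega_iD$. Then $\omega_i\psi(D)=\psi(\omega_iD)$ moves weakly in direction $s$, and it moves by exactly $w_i$ whenever $|D|\le K$. Starting from a match, its mean therefore moves by at least $w_i/2$, which gives a mismatch. So both requirements hold.

The first condition can fail only if $\mathbb E_\omega|D|>K/2$. By Bessel's inequality, the probability over $i$ that the second fails is at most
$$\frac{16}{K^2}\sum_i\big(\mathbb E_\omega[\omega_i\psi(D)]\big)^2\le\frac{16}{K^2}\,\mathbb E_\omega\psi(D)^2\le\frac{32}K\,\mathbb E_\omega|D|.$$
A mismatch thus has probability at most $34\,\mathbb E_\omega|D|/K$.

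For any two children of a node $u$, we have $|D|\le\sum_c(M_u-M_c)$, where $c$ ranges over all four children. This sum is four times the expected decrease of $M$ in one step down a random path. The total decrease is at most $2E$. Therefore $\mathbb E_{\mathrm{test},J}N\le272E/K$, and $E=\Omega(\sqrt d\,h)$. ∎

## D Lower Bound for Separable True Prices

*Proof of Theorem 3(b).* Part (a) supplies the term $\ln(1/\gamma)$, and it gives the whole claim when $d/\alpha$ is bounded. Let $h$ be the largest integer for which $n=16^h$ satisfies $n^{12}\le d/\alpha$. We may assume $h$ is large, so $h=\Theta(\ln(d/\alpha))$. We must show $B=\Omega(dG(h)/(\alpha\epsilon))$, and so may also assume
$$B\le\frac{dG(h)}{\alpha\epsilon}\le\frac{2d^2h^2}{\alpha\epsilon}. \tag{7}$$

Set $k=\lfloor h/(16\epsilon)\rfloor$ and $\rho=n^4$. Part (a) gives $B=\Omega(dn^{12}/\epsilon)$, so $B\ge2dkn^{11}$. Choose a multiple $T$ of $2dkn^{11}$ in $[100B,101B]$, and let $R=T/d$. We work with times $t\in[2T,3T)$.

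**Prices must move.** Apply (5) to $2T$ zero trades followed by $T$ copies of $(1,\dots,1)/d$, with $z=(1,\dots,1)$. By monotonicity, the average of $1-F_{t,i}(R)$ over $t$ and $i$ is at most $0.15$. The opposite trades, with $z=0$, give the same bound for $F_{t,i}(-R)$. So the average rise $F_{t,i}(R)-F_{t,i}(-R)$ is at least $0.7$.

**Few price functions are steep.** Let
$$\delta_{t,i}=\sup_{|u|\le3R/2}\big(F_{t,i}(u+\kappa)-F_{t,i}(u)\big).$$
Any state $u\in[-3R/2,3R/2]^d$ can be reached in $3T/2$ trades. For $b\in\{0,1\}^d$, follow these by $\kappa$ copies of $b_ie_i$ for each $i$, and then by zero trades until time $t$. Apply Lemma 3 to the pairs that differ only in $b_i$, average over $b$, and sum over $i$. Taking the supremum over $u$ gives $\sum_i\delta_{t,i}\le10\alpha$.

At most a fifth of the pairs $(t,i)$ therefore have $\delta_{t,i}>50\alpha/d$. For those pairs, replace both $F_{t,i}$ and $\hat p^t_i$ by $0$. This preserves privacy and precision, which are all we use from now on. The average rise is still at least $1/2$. Since $\lceil k/\kappa\rceil\le h$, each $F_{t,i}$ now rises by at most $50\alpha h/d$ on any interval of length $k$ inside $[-3R/2,3R/2]$.

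**Choosing where to measure.** Divide $[-R,R]$ into intervals of length $k\rho$. Divide the times into residue classes modulo $\tau=T/n^7\ge2dk\rho$. By averaging, there are an interval $[u,u+k\rho]$ and a class $\mathcal T$ of $n^7$ times on which the average rise, over $t\in\mathcal T$ and all $i$, is at least $k\rho/(4R)$.

Put $\nu=k/(4R)$ and $g_{t,i}(y)=F_{t,i}(u+ky)/\nu$. By (7), for integers $0\le y<\rho+n$,
$$0\le g_{t,i}(y+1)-g_{t,i}(y)\le\frac{200\alpha hR}{dk}=O(h^2).$$
So these increments are at most $h^3$. Cut $\mathcal T$ into consecutive groups $\mathcal T_1,\dots,\mathcal T_n$ of size $n^6$, and define
$$\sigma_{a,i}=\frac1{n^6}\sum_{t\in\mathcal T_a}\frac{g_{t,i}(\rho)-g_{t,i}(0)}\rho .$$
These weights lie in $[0,h^3]$ and have average at least $1$.

**Building a counter.** Given $X\in\{0,1\}^{n\times d}$, draw independent uniform offsets $o_t\in\{0,\dots,\rho-1\}$ for $t\in\mathcal T$. We submit trades so that
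$$q^t_i=u+k(o_t+S_{a,i})\qquad\text{for all }t\in\mathcal T_a\text{ and all }i.$$
Just before the first time in $\mathcal T_a$, reserve $k$ rounds for each $i$ and trade $X_{a,i}e_i$ in each. The other rounds supply the term $u+ko_t$ and do not depend on $X$. This takes at most $T+dk\le2T$ rounds initially, and at most $dk\rho+dk\le\tau$ rounds between measurements. Unused rounds carry zero trades. Output
$$Y_{a,i}=\frac1{n^6}\sum_{t\in\mathcal T_a}\Big(\frac{\hat p^t_i}\nu-g_{t,i}(o_t)\Big).$$
Flipping a bit of $X$ changes $k$ trades, so $Y$ satisfies the privacy condition of Appendix C.

**Its error.** Let $\Psi_{a,i}$ be the average of $g_{t,i}(o_t+S_{a,i})-g_{t,i}(o_t)$ over $t\in\mathcal T_a$. By precision, with probability at least $0.9$, every row satisfies $\sum_i|Y_{a,i}-\Psi_{a,i}|\le\alpha/\nu$.

Given $X$, the terms of $\Psi_{a,i}$ are independent and lie in $[0,nh^3]$. So $\Psi_{a,i}$ has standard deviation at most $h^3/n^2$. The term for time $t$ has mean
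$$\frac1\rho\sum_{y=0}^{S_{a,i}-1}\big(g_{t,i}(\rho+y)-g_{t,i}(y)\big),$$
which is within $n^2h^3/\rho=h^3/n^2$ of $S_{a,i}(g_{t,i}(\rho)-g_{t,i}(0))/\rho$. Consequently,
$$\mathbb E\sum_{a,i}|\Psi_{a,i}-\sigma_{a,i}S_{a,i}|\le\frac{2dh^3}n\le\frac d{10}.$$

By Markov's inequality, (6) holds with $E=\alpha/\nu+d$ with probability at least $0.8$. For large $h$, Lemma 4 then gives $\alpha/\nu=\Omega(d\sqrt h+\sqrt d\,h)$. Finally,
$$\frac\alpha\nu=\frac{4\alpha T}{dk}=O\Big(\frac{\alpha\epsilon B}{dh}\Big),$$
and so $B=\Omega(dG(h)/(\alpha\epsilon))$. ∎
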